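\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Determinants of Large Zeroth Order Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The subject of this paper is the strong Szeg\H o limit theorem for operators that are far from the identity, and that move farther from it as the determinant gets larger. The circle shows what one may hope for. Let $f$ be a smooth real function on $S^1$, and let $P_n$ project onto the trigonometric polynomials of degree at most $n$. Then
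\begin{equation}\label{circle}
0\le \log\det P_ne^fP_n-\tr P_nf\le\sum_{k\ge1}k|\hat f(k)|^2,
\end{equation}
and the middle term tends to the right hand side as $n\to\infty$ (see \cite{Si}). So the correction is exactly quadratic in $f$, however large $f$ is. If $f$ is replaced by $sf$, the middle term is $O(ns)$, and the quadratic law must break down when $s\gg n$. We will prove the quadratic law on every compact manifold and find out how large $s$ may be.

Let $X$ be a closed connected manifold of dimension $d$ with a smooth density. Let $Q\ge0$ be a self-adjoint elliptic pseudodifferential operator of order one with principal symbol $q$, and let $P_\lambda$ be its spectral projection for $[0,\lambda]$. (Our operators are scalar and classical.) For a zeroth order operator $A$ with principal symbol $a$, put
\begin{equation}\label{defS}
S_\lambda(A)=\log|\det P_\lambda e^AP_\lambda|-\re\tr P_\lambda A,
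\end{equation}
the determinant being taken on the range of $P_\lambda$. Let $\phi_t$ be the Hamiltonian flow of $q$ on $\Sigma=\{q=1\}$, and let $d\mu=(2\pi)^{-d}dx\,d\xi/dq$. The sum in \eqref{circle} is a special case of
\begin{equation}\label{defE}
E(a)=\frac1{8\pi}\int_\Sigma\int_\R\frac{(a\circ\phi_t-a)^2}{t^2}\,dt\,d\mu,
\end{equation}
and for self-adjoint $A$ the quadratic law reads
\begin{equation}\label{law}
S_\lambda(sA)=\bigl(E(a)+o(1)\bigr)s^2\lambda^{d-1},\qquad\lambda\to\infty.
\end{equation}

For $s=1$ there is a good deal of earlier work. Okikiolu \cite{O} treated multiplication operators on $S^2$ and $S^3$. When $Q$ is a Zoll operator and $e^A$ is close to the identity, Guillemin and Okikiolu \cite{GO1} obtained a complete asymptotic expansion, and Gioev \cite{Gi} computed its next term. Friedlander and Guillemin \cite{FG} proved that the constant term in the expansion of $\log\det P_\lambda e^AP_\lambda$ differs from the zeta regularized ``$\log\det$'' by a local expression. For general $Q$ and self-adjoint $A$, Laptev and Safarov \cite{LS} showed that $S_\lambda(A)=O(\lambda^{d-1})$. The leading coefficient was found in \cite{GO2} (see also \cite{LRS}) when the closed bicharacteristics form a set of measure zero. In these papers $e^A$ is fixed, and it is positive, sectorial or close to the identity. For Schr\"odinger operators on $\R^d$, Deleporte and Lambert \cite{DL} proved a Gaussian upper bound in the range that corresponds to bounded $s$. At the other extreme, $s$ proportional to $\lambda$, pluripotential theory applies when $\Ran P_\lambda$ is a space of polynomials \cite{B2}. We know of no earlier result of the form \eqref{law} with $d\ge2$ and $s\to\infty$, even on the round sphere.

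In section 2 we will extend the inequality \eqref{circle}. If $Q=\sqrt\Delta$ for a smooth Riemannian metric, then for every real Lipschitz function $f$, of any size,
\[
0\le S_\lambda(f)\le C\lambda^{d-1}\osc f\,\Lip f .
\]
(For Toeplitz determinants of holomorphic sections, inequalities of this kind are due to Berman \cite{B1}.) In sections 3 and 4 we will prove that \eqref{law} holds \emph{for every $Q$ and every self-adjoint $A$, with no assumption on the flow}, whenever $s\to\infty$ and $s=O(\log\lambda)$. The bound $\log\lambda$ is optimal. For $s=1$ the formula holds outside a set of $\lambda$ of density zero. We will also treat non-self-adjoint $A$ of any size, in which case $S_\lambda(zsA)/s^2\lambda^{d-1}$ tends to $\re z^2E(a)$ in $L^1_{\rm loc}(\C)$.

Section 5 contains the main result. \emph{On every closed real analytic Riemannian manifold, \eqref{law} holds for every real Lipschitz function and for all $s\to\infty$ with $s=o(\lambda)$.} This range is again optimal. For the point process of free fermions on $X$ it says that the tails of a linear statistic are Gaussian, with the exact constant, at all scales between $\lambda^{d-1}$ and the total number of particles. We do not know whether the metric has to be analytic here, and we do not identify the limit when $s/\lambda$ is a positive constant.

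The proofs in \cite{O,GO1,GO2} expand the determinant in powers of $I-e^A$, which is not possible for us. We will instead deform the subspace $e^{sA}\Ran P_\lambda$ back to $\Ran P_\lambda$ along a path which solves, approximately, the Cauchy--Riemann equation over each bicharacteristic. This gives a sharp upper bound for complex multiples of $A$, and the lower bound follows by subharmonicity. Several ingredients come from elsewhere. The path imitates the Wiener--Hopf factorization used on the circle \cite{BH}. Bounding a determinant by microlocal exponential weights is an idea of Melin and Sj\"ostrand \cite{MS}. Section 2 combines Agmon's identity \cite{A} with Herbst's argument for concentration (see \cite{L}). The way we measure the distance between two projections by an energy is taken from \cite{BBHS,FLLS}, and the commutator estimate in section 5 follows Nelson \cite{N}.

\section{Szeg\H o's inequality}

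We begin with some notation and identities that will be used throughout. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $Q$ and $u_j$ the corresponding orthonormal eigenfunctions. Write $B_{jk}=(Bu_k,u_j)$ for matrix entries and $\|B\|_2$ for the Hilbert--Schmidt norm. Let $\lambda\ge1$, $P=P_\lambda$, $P^\perp=I-P$, and let $N$ be the rank of $P$. By H\"ormander's theorem \cite{H},
\begin{equation}\label{horm}
\#\{j:\ r\le\lambda_j\le r+1\}\le C(1+r)^{d-1},\qquad r\ge0 .
\end{equation}
In particular $N\le C\lambda^d$.

Let $\gamma$ be an orthogonal projection of finite rank and put $\delta=\gamma-P$. Then $\|\delta\|\le1$ and $\delta^2=P^\perp\delta P^\perp-P\delta P$, so $\delta^2$ commutes with $P$. Hence, for bounded self-adjoint $V$,
\begin{equation}\label{split}
\tr\delta V=\tr\delta^2(P^\perp VP^\perp-PVP)+2\re\tr P\delta P^\perp V .
\end{equation}

For a bounded invertible operator $W$ let
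\[
\Lambda(W)=\tfrac12\log\det PW^*WP,\qquad \gamma_W=WP(PW^*WP)^{-1}PW^* .
\]
Thus $\gamma_W$ is the orthogonal projection onto $W\Ran P$. If $W$ depends on a parameter $t$ and $K$ commutes with $P$, these formulas give
\begin{equation}\label{deriv}
\frac d{dt}\Lambda(W)=\re\tr\gamma_W\dot WW^{-1},\qquad \tr\gamma_WWKW^{-1}=\tr PK .
\end{equation}
The Cauchy--Schwarz inequality in the $N$-th exterior power gives
\begin{equation}\label{CS}
\log|\det PW_1^*WP|\le\Lambda(W_1)+\Lambda(W).
\end{equation}
If $A$ is self-adjoint and $\gamma_t=\gamma_W$ with $W=e^{tA/2}$, then
\begin{equation}\label{convex}
\frac d{dt}S_\lambda(tA)=\tr(\gamma_t-P)A,\qquad
\frac{d^2}{dt^2}S_\lambda(tA)=\|(I-\gamma_t)A\gamma_t\|_2^2 .
\end{equation}
So $S_\lambda(tA)$ is nonnegative, and it is nondecreasing for $t\ge0$.

In the rest of this section $Q=\sqrt\Delta$, where $\Delta\ge0$ is the Laplacian of a smooth Riemannian metric. We identify a function with the operator of multiplication by it.

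\begin{theorem}\label{ineq}
There is a constant $C$, depending only on $X$ and its metric, such that for all $\lambda\ge1$ and all real Lipschitz functions $f$,
\[
0\le S_\lambda(f)\le C\lambda^{d-1}\osc f\,\Lip f .
\]
\end{theorem}

\begin{proof}
Adding a constant to $f$ does not change $S_\lambda(f)$. So we may assume that $M=\|f\|_\infty$ equals $\frac12\osc f$. Put $L=\Lip f$, and note that $M\le CL$.

We first show that
\begin{equation}\label{var}
\|P^\perp fP\|_2^2\le C\lambda^{d-1}ML .
\end{equation}
For $j\le N<k$ one has
\[
(\lambda_k^2-\lambda_j^2)f_{kj}=(u_j\nabla f,\nabla u_k)-(\nabla f\cdot\nabla u_j,u_k).
\]
Divide by $\lambda_k+\lambda_j$ and apply Bessel's inequality to the orthonormal systems $\nabla u_k/\lambda_k$ and $u_k$. This gives $\sum_{k>N}(\lambda_k-\lambda_j)^2|f_{kj}|^2\le4L^2$. Therefore
\[
\|P^\perp fu_j\|^2\le\min\bigl(M^2,\,4L^2(\lambda-\lambda_j)^{-2}\bigr),
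\]
and \eqref{var} follows from \eqref{horm} by summing over $j\le N$.

Let $0\le t\le1$ and $\varphi=tf/2$, and let $\gamma$ be the projection onto $e^\varphi\Ran P$. Since
\[
(I-\gamma)f\gamma=(I-\gamma)e^\varphi P^\perp fPe^{-\varphi}\gamma,
\]
the theorem follows from \eqref{convex} and \eqref{var} when $M\le1$.

Now let $M>1$, so that $L$ is bounded away from zero. Take an orthonormal basis $e^\varphi w_1,\dots,e^\varphi w_N$ of $\Ran\gamma$, with $w_i\in\Ran P$. Integration by parts gives
\[
\|\nabla(e^\varphi w_i)\|^2=\re(e^\varphi\Delta w_i,e^\varphi w_i)+\bigl\||\nabla\varphi|e^\varphi w_i\bigr\|^2 .
\]
The first terms on the right add up to the trace of $\Delta$ on $\Ran P$. Hence
\[
\sum_j\lambda_j^2\|\gamma u_j\|^2\le\sum_{j\le N}\lambda_j^2+NL^2/4 .
\]
Subtract $\lambda^2\sum_j\|\gamma u_j\|^2=\lambda^2N$, drop the terms with $j>N$ and divide by $\lambda$. The result is
\[
\sum_{j\le N}(\lambda-\lambda_j)\bigl(1-\|\gamma u_j\|^2\bigr)\le C\lambda^{d-1}L^2 .
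\]
By \eqref{horm}, at most $C\lambda^{d-1}L$ of the indices $j\le N$ satisfy $\lambda-\lambda_j\le L$. So $\delta=\gamma-P$ satisfies
\[
\|\delta\|_2^2=2\sum_{j\le N}\bigl(1-\|\gamma u_j\|^2\bigr)\le C\lambda^{d-1}L .
\]
By \eqref{split} and \eqref{var},
\[
|\tr\delta f|\le M\|\delta\|_2^2+2\|\delta\|_2\|P^\perp fP\|_2\le C\lambda^{d-1}ML .
\]
It remains to integrate the first formula in \eqref{convex} over $0\le t\le1$.
\end{proof}

\section{Deformations of Szeg\H o determinants}

We return to a general $Q$. From now on $\lambda$ tends to infinity along an arbitrary sequence, $s=s(\lambda)\ge1$, and
\[
h=1/\lambda,\qquad \eps=sh\to0 .
\]
Let $n_\lambda(r)$ be the number of $j$ with $|\lambda_j-\lambda|\le r$. We will assume that
\begin{equation}\label{nc}
\lim_{r\to0}\ \limsup_{\lambda\to\infty}\frac{n_\lambda(rs)}{s\lambda^{d-1}}=0 .
\end{equation}
By \eqref{horm} \emph{this is automatic if $s\to\infty$}. For $s=1$ it holds if $Q$ has integer spectrum and $\lambda\in\mathbb Z+\frac12$. It also holds if the periodic points of $\phi_t$ have measure zero, by the two-term Weyl law \cite{DG}.

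Fix a smooth bounded nondecreasing function $k$ on $[0,\infty)$ with $k(1)=0$ and $k'(1)=1$, and put $K=k(hQ)$. The following lemma bounds the energy that a small perturbation can gain by moving the projection $P$.

\begin{lemma}\label{energy}
There is a function $\nu(\kappa)$, tending to zero as $\kappa\to0$, with the following property. Fix $0<\kappa\le1$ and $M>0$. Then
\[
-\tr(\gamma-P)(h^{-1}K+sV)\le\bigl(\kappa\nu(\kappa)+o(1)\bigr)s^2\lambda^{d-1},
\]
uniformly over all orthogonal projections $\gamma$ of finite rank and all self-adjoint $V$ such that
\begin{equation}\label{small}
\|Vu\|+\|h^{-1}[K,V]u\|\le\kappa\|u\|+M\|Ku\|\qquad\text{for all }u\in L^2(X).
\end{equation}
\end{lemma}

\begin{proof}
Let $L=h^{-1}|K|$, with eigenvalues $\ell_j$, and let $m(r)$ be the number of $j$ with $\ell_j\le r$. One has $c\min(|\lambda_j-\lambda|,\lambda)\le\ell_j\le C\lambda$. Hence $m(r)\le n_\lambda(r/c)$ for $r<c\lambda$, and for all $r>0$
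\begin{equation}\label{below}
\#\{j\le N:\ \ell_j\le r\}\le C(1+r)\lambda^{d-1}.
\end{equation}
Put $\delta=\gamma-P$. By \eqref{split},
\[
\mathcal E:=h^{-1}\tr\delta K=\tr L\delta^2=\sum_{i,j}\ell_j|\delta_{ji}|^2 .
\]
We have to bound $s|\tr\delta V|-\mathcal E$, and we take the two terms of \eqref{split} in turn.

By \eqref{small}, $V^2\le2(\kappa+M|K|)^2$. The square root is operator monotone, so $\pm V\le2\kappa+2MhL$. As soon as $2M\eps\le\frac14$, we get from $0\le\delta^2\le I$ that
\begin{equation}\label{diag}
s\bigl|\tr\delta^2(P^\perp VP^\perp-PVP)\bigr|-\tfrac12\mathcal E\le\tr\delta^2\bigl(2s\kappa-\tfrac14L\bigr)\le2s\kappa\,m(8s\kappa).
\end{equation}

The second term of \eqref{split} is $2\re\sum_{j\le N<i}\delta_{ji}V_{ij}$. Let $r=\sqrt\kappa$, and let $\Pi$ be the spectral projection of $L$ for $[0,r]$. For small $h$, the pairs with $\ell_i\le r$ and $\ell_j\le r$ contribute at most
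\begin{equation}\label{window}
2m(r)\|V\Pi\|\le2m(r)(\kappa+Mhr)\le4\kappa\,m(r).
\end{equation}
All other pairs have $\ell_i+\ell_j>r$. For them we use
\[
2s|\delta_{ji}V_{ij}|\le\tfrac12(\ell_i+\ell_j)|\delta_{ji}|^2+\frac{2s^2|V_{ij}|^2}{\ell_i+\ell_j}.
\]
The first terms on the right add up to at most $\frac12\mathcal E$. To sum the others, observe that the $(i,j)$ entry of $h^{-1}[K,V]$ is $(\ell_i+\ell_j)V_{ij}$. So by \eqref{small} and \eqref{below}, the sum of $|V_{ij}|^2$ over the pairs with $\rho<\ell_i+\ell_j\le2\rho$ is at most
\[
C(1+\rho)\lambda^{d-1}\min(1,\rho^{-2})(\kappa+2Mh\rho)^2 .
\]
Divide by $\rho$ and add over $\rho=r,2r,4r,\dots$, up to $C/h$. This gives
\begin{equation}\label{off}
\sum_{\substack{j\le N<i\\ \ell_i+\ell_j>r}}\frac{|V_{ij}|^2}{\ell_i+\ell_j}\le C\lambda^{d-1}\bigl(\kappa^{3/2}+M^2h^2\log(2/h)\bigr).
\end{equation}
By \eqref{diag}, \eqref{window} and \eqref{off}, the lemma holds with
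\[
\nu(\kappa)=C\sqrt\kappa+6\limsup_{\lambda\to\infty}\frac{m(8s\sqrt\kappa)}{s\lambda^{d-1}} .
\]
This does not depend on $M$, and it tends to zero by \eqref{nc}.
\end{proof}

Next we describe the operators along which we will deform. Fix a zeroth order operator $A$. Let $\cA$ be a $*$-algebra of $h$-dependent operators, each of which is a semiclassical pseudodifferential operator of order zero plus a remainder of norm $O(h^\infty)$. (See \cite{Z} for this calculus.) Principal symbols will be denoted by the corresponding lower case letters, and that of $K$ is $k(q)$. Put $\cA^+=\cA+\C A+\C A^*$. By a \emph{bounded set} we mean a bounded subset of a finite dimensional subspace. We call $\cA$ \emph{admissible} if it has the following three properties.

\begin{enumerate}
\item[(i)] The restrictions to $\Sigma$ of the principal symbols of elements of $\cA$ are dense in $C^\infty(\Sigma)$. Either all these symbols vanish near the zero section, or $A$ is a multiplication operator.
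\item[(ii)] If $G\in\cA$ or $G=K$, and $B\in\cA^+$, then $h^{-1}[G,B]\in\cA$, and its principal symbol is $-i\{g,b\}$.
\item[(iii)] Let $G$, $F$, $B$ range over bounded sets in $\cA$, $\C A$ and $\cA+\C A+\C K$ respectively. Then, in operator norm and uniformly for $0\le u\le s$,
\[
e^{uG}e^{uF}Be^{-uF}e^{-uG}=\sum_{i+j\le2}\frac{u^{i+j}}{i!\,j!}\ad_G^i\ad_F^jB+O(\eps^3).
\]
\end{enumerate}

Only (iii) restricts the size of $s$. Put $\cD b=i\{q,b\}$ and $\langle b,c\rangle=\int_\Sigma bc\,d\mu$, with no complex conjugation. The operator $\cD$ is self-adjoint in $L^2(\Sigma)$, it generates the flow, and $\langle\cD b,c\rangle=-\langle b,\cD c\rangle$. Since $\int(2-2\cos t\tau)t^{-2}dt=2\pi|\tau|$, formula \eqref{defE} says that
\begin{equation}\label{ED}
E(a)=\tfrac14\langle|\cD|a,a\rangle .
\end{equation}
We will use the norms $|b|_m=\sum_{j\le m}\sup_\Sigma|\cD^jb|$.

We need two consequences of (i) and (ii). First, the local Weyl law gives $h^d\tr PG\to(2\pi)^{-d}\int_{q\le1}g\,dx\,d\xi$ for $G\in\cA$. Together with Stokes' theorem this yields
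\begin{equation}\label{cocycle}
h^{d-1}\tr P[G,B]\to-i(2\pi)^{-d}\int_{q\le1}\{g,b\}\,dx\,d\xi=\langle\cD g,b\rangle
\end{equation}
for $G\in\cA$ and $B\in\cA^+$.

Second, suppose $V$ ranges over a bounded set in $\cA^+$ and $|v|_1\le\kappa/2$. Then \eqref{small} holds for some $M$ and all small $h$. Indeed, let $0\le\psi\le1$ be a smooth function that equals $1$ near $1$ and has small support. For $B\in\cA^+$ one has
\[
\|B\psi(hQ)\|\le\sup|b\,\psi(q)|+o(1),\qquad \|(I-\psi(hQ))u\|\le C\|Ku\| .
\]
Apply this to $B=V$ and to $B=h^{-1}[K,V]$, whose symbol on $\Sigma$ is $-\cD v$.

\begin{proposition}\label{path}
Let $\cA$ be admissible. Let $G(t)$ and $F(t)$, $0\le t\le T$, be $C^1$ paths in a finite dimensional subspace of $\cA$ and in $\C A$ respectively, with $G(T)=F(T)=0$. On $\Sigma$ put $y=g+f$ and $w=\dot y+\cD y$. Suppose that $|w(t)|_1\le\kappa/4$ for all $t$, where $0<\kappa\le1$. Then, uniformly for $|z|\le1$,
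\begin{multline*}
\Lambda\bigl(e^{zsG(0)}e^{zsF(0)}\bigr)\le\re\bigl(zs\tr P(G(0)+F(0))\bigr)\\
+\Bigl(\tfrac12\re(z^2J)+T\kappa\nu(\kappa)+o(1)\Bigr)s^2\lambda^{d-1},
\end{multline*}
where
\[
J=\langle\cD g(0),f(0)\rangle-\int_0^T\langle\cD y,w\rangle\,dt .
\]
\end{proposition}

\begin{proof}
All our estimates are uniform on bounded sets, so we may absorb $z$ into $G$ and $F$. Let $W=e^{sG}e^{sF}$ and $\gamma=\gamma_W$, and put
\[
Z=\dot WW^{-1}+h^{-1}(WKW^{-1}-K).
\]
Since $W(T)=I$, the two identities \eqref{deriv} give
\begin{equation}\label{exact}
\Lambda(W(0))=-\int_0^T\bigl(h^{-1}\tr(\gamma-P)K+\re\tr\gamma Z\bigr)\,dt .
\end{equation}

The operator $F$ commutes with $\dot F$, so
\[
\dot WW^{-1}=\int_0^se^{uG}\dot Ge^{-uG}\,du+se^{sG}\dot Fe^{-sG}.
\]
Put $G'=h^{-1}[G,K]$ and $F'=h^{-1}[F,K]$. Their symbols on $\Sigma$ are $\cD g$ and $\cD f$. By (ii) and (iii),
\[
Z=sZ_1+s\eps Z_2+O(s\eps^2),
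\]
where
\[
Z_1=\dot G+G'+\dot F+F',\qquad
hZ_2=\tfrac12[G,\dot G+G']+[G,\dot F+F']+\tfrac12[F,F'] .
\]
The remainder changes $\tr\gamma Z$ by $O(Ns\eps^2)=O(\eps s^2\lambda^{d-1})$, which is negligible.

Let $V$ be the self-adjoint part of $Z_1+\eps Z_2$. It ranges over a bounded set in $\cA^+$. The symbol of $Z_1$ on $\Sigma$ is $w$, so $|v|_1\le\kappa/2$ for small $\eps$. Thus Lemma \ref{energy} applies, and \eqref{exact} becomes
\begin{equation}\label{after}
\Lambda(W(0))\le-\re\int_0^T\tr P(sZ_1+s\eps Z_2)\,dt+\bigl(T\kappa\nu(\kappa)+o(1)\bigr)s^2\lambda^{d-1}.
\end{equation}

Since $P$ commutes with $K$, we have $\tr PG'=\tr PF'=0$. Hence
\[
-\int_0^T\tr PZ_1\,dt=\tr P(G(0)+F(0)).
\]
Write $\partial=\partial_t+\cD$, and note that $\langle\cD f,\dot f\rangle=0$ because $f$ is a scalar multiple of $a$. By \eqref{cocycle}, the quantity $s\eps\tr PZ_2/(s^2\lambda^{d-1})$ tends, uniformly in $t$, to
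\[
\tfrac12\langle\cD g,\partial g\rangle+\langle\cD g,\partial f\rangle+\tfrac12\langle\cD f,\partial f\rangle
=\tfrac12\langle\cD y,w\rangle+\tfrac12\frac d{dt}\langle\cD g,f\rangle .
\]
The integral of the right hand side over $[0,T]$ is $-J/2$. Substituting into \eqref{after} finishes the proof.
\end{proof}

\section{The limit formula}

We now choose the paths so that $w$ is small. To state the result, put
\[
U_\lambda(z)=\frac{S_\lambda(zsA)}{s^2\lambda^{d-1}}-\re\bigl(z^2E(a)\bigr),\qquad z\in\C .
\]

\begin{proposition}\label{limit}
Assume \eqref{nc}, and assume that there is an admissible algebra. Then for every $R>0$
\begin{equation}\label{conv}
\sup_{|z|\le R}U_\lambda(z)\to0,\qquad\int_{|z|\le R}|U_\lambda(z)|\,d^2z\to0 .
\end{equation}
If $A$ is self-adjoint, then \eqref{law} holds.
\end{proposition}

\begin{proof}
Replacing $A$ by $RA$, we may take $R=1$. Let $\chi$ be a smooth real function that vanishes for $\tau\le-1$ and satisfies $\chi(\tau)+\chi(-\tau)=1$. Let $\theta$ be a smooth function on $[0,1]$ that equals $1$ on $[0,\frac12]$ and vanishes at $1$. Fix a small $\eta>0$ and put $T=1/\eta$. For $c=a$ and $c=\bar a$, define by the spectral theorem
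\[
y_c(t)=\theta(\eta t)\,e^{-t\cD}\chi(\cD/\eta)\,c,\qquad0\le t\le T .
\]
Then $y_c(T)=0$. If $b=\chi(-\cD/\eta)a$, then $y_a(0)=a-b$ and $y_{\bar a}(0)=\bar b$.

The operators $e^{it\cD}$ are compositions with the flow. Hence $\sup|m(\cD)c|\le C\|\hat m\|_{L^1}\sup|c|$, and this bound is unchanged when the function $m$ is dilated. Now
\[
w_c:=\dot y_c+\cD y_c=\eta\,\theta'(\eta t)\,\psi_{\eta t}(\cD/\eta)\,c,\qquad \psi_u(\tau)=e^{-u\tau}\chi(\tau).
\]
This vanishes for $\eta t\le\frac12$, and the $\psi_u$ with $\frac12\le u\le1$ form a bounded family of Schwartz functions. So for $\eta t\ge\frac12$ we have $|w_c|_1\le C\eta$ and $\sup|\cD y_c|\le C\eta$. Therefore, with $C_1$ independent of $\eta$,
\begin{equation}\label{wsmall}
\sup_t|w_c(t)|_1<C_1\eta,\qquad\int_0^T|\langle\cD y_c,w_c\rangle|\,dt<C_1\eta .
\end{equation}
Also $-\tau\chi(-\tau/\eta)=\frac12(|\tau|-\tau)+O(\eta)$ uniformly in $\tau$, and $\langle\cD a,a\rangle=0$. By \eqref{ED},
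\begin{equation}\label{coef}
-\langle\cD b,a\rangle=2E(a)+O(\eta).
\end{equation}

The functions $y_c(t)$ need not be smooth across the flow, so we approximate them. Let $\mathcal B$ be the Banach space of continuous functions $u$ on $\Sigma$ for which $\cD u$ and $\cD^2u$ are continuous, with the norm $|u|_2$. Smooth functions are dense in $\mathcal B$: average along the flow with a $C_0^\infty$ kernel, and use that this averaging is continuous from $C(\Sigma)$ to $\mathcal B$ and preserves smoothness. By (i), the symbols of elements of $\cA$ are dense in $\mathcal B$ as well.

Moreover, $y_c$ is a $C^1$ path in $\mathcal B$. To see this, write $c=(1+\cD^2)^{-3}c'$ with $c'$ smooth. For $j\le2$ the multipliers $\tau^j(1+\tau^2)^{-3}e^{-t\tau}\chi(\tau/\eta)$ are $C^1$ paths in $H^1(\R)$, and the Fourier transform maps $H^1$ continuously into $L^1$.

Put $F(t)=(1-t/T)A$. By approximating derivatives and integrating from $T$, we find paths $G(t)$ and $G_1(t)$ in a finite dimensional subspace of $\cA$, vanishing at $T$, such that $g+f$ and $g_1$ are as close as we please to $y_a$ and $y_{\bar a}$ in $C^1([0,T];\mathcal B)$. Then $g(0)$ is close to $-b$ and $g_1(0)$ is close to $\bar b$. So the symbol of $G(0)^*+G_1(0)$ is as small as we please in $\mathcal B$. Subtracting $(1-t/T)(G(0)^*+G_1(0))$ from $G_1(t)$, we arrange that
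\[
G_1(0)=-G(0)^* .
\]
We take the approximation so good that \eqref{wsmall} remains true for both paths, and \eqref{coef} remains true with $g(0)$ in place of $-b$.

Now put
\[
W=e^{zsG(0)}e^{zsA},\qquad W_1=e^{\bar zsG_1(0)} .
\]
Then $W_1^*W=e^{zsA}$ exactly. Apply Proposition \ref{path}, with $\kappa=4C_1\eta$, to $(G,F,z)$ and to $(G_1,0,\bar z)$. In the first case $J=2E(a)+O(\eta)$, and in the second $J=O(\eta)$. The two linear terms add up to $\re(zs\tr PA)$. By \eqref{CS},
\[
\limsup_{\lambda\to\infty}\ \sup_{|z|\le1}U_\lambda(z)\le C\eta+8C_1\nu(4C_1\eta).
\]
Let $\eta\to0$. Since $U_\lambda(0)=0$, this proves the first assertion in \eqref{conv}.

The function $U_\lambda$ is subharmonic, because $\det Pe^{zsA}P$ is entire in $z$. Its integral over the unit disc is therefore at least $\pi U_\lambda(0)=0$. So the integral of $|U_\lambda|$ is at most twice that of $\max(U_\lambda,0)$, and this proves the second assertion.

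Finally let $A$ be self-adjoint. The upper bound in \eqref{law} follows from \eqref{conv} at $z=1$. For the lower bound fix $0<\rho<\frac12$. By \eqref{conv} there are points $z_\lambda$ in the disc $|z-1+\rho|<\rho$ with $U_\lambda(z_\lambda)\to0$. By \eqref{CS}, $S_\lambda(zsA)\le S_\lambda((\re z)sA)$. By \eqref{convex}, the latter is at most $S_\lambda(sA)$ when $0\le\re z\le1$. Hence
\[
\frac{S_\lambda(sA)}{s^2\lambda^{d-1}}\ge\re\bigl(z_\lambda^2E(a)\bigr)+U_\lambda(z_\lambda)=E(a)+O(\rho)+o(1).
\]
Let $\rho\to0$.
\end{proof}

We have not excluded zeros of $\det Pe^{zsA}P$, and this is why the lower bound for general $A$ is stated in $L^1$. Applying the Laplacian in $z$ to \eqref{conv} shows that any fixed disc contains only $o(s^2\lambda^{d-1})$ zeros.

\begin{theorem}\label{general}
Let $Q$ be any nonnegative self-adjoint elliptic pseudodifferential operator of order one, and let $A$ be any pseudodifferential operator of order zero. Suppose that $1\le s=O(\log\lambda)$, and that $s\to\infty$ or, more generally, that \eqref{nc} holds. Then \eqref{conv} holds, and if $A$ is self-adjoint so does \eqref{law}. For $s=1$ the same conclusions hold, without \eqref{nc}, as $\lambda\to\infty$ outside a set of density zero.
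\end{theorem}

\begin{proof}
Choose $k$ constant near $0$ and near $\infty$. Let $\cA$ consist of the semiclassical operators whose symbols have expansions in powers of $h$ and are supported in a compact subset of $T^*X\setminus0$, plus remainders of norm $O(h^\infty)$. Property (i) is clear.

Away from the zero section, classical operators of order zero and the operator $K$ are semiclassical operators. This gives (ii) when one of the two operators belongs to $\cA$. For the remaining commutators, write $k(hQ)$ as a constant plus a superposition of the operators $e^{ithQ}$, and expand $e^{ithQ}Ae^{-ithQ}$ in powers of $th$. One gets, for every $n$,
\[
[K,A]=\sum_{j=1}^{n-1}\frac{h^j}{j!}(\ad_Q^jA)\,k^{(j)}(hQ)+O(h^n).
\]
The operators $\ad_Q^jA$ have order zero, and $k^{(j)}\in C_0^\infty(0,\infty)$. So $h^{-1}[K,A]\in\cA$, with the required symbol. The same is true for $A^*$.

To check (iii), note that by (ii) a commutator $\ad_G^i\ad_F^jB$ has norm $O(h^{i+j})$. The exponentials in (iii) have norm at most $e^{Cs}\le h^{-C'}$. Expand the two conjugations, one after the other, by Taylor's formula with $n$ terms. The terms of degree at least three are $O(\eps^3)$. The remainders are $O(h^{-4C'}\eps^n)$, which is also $O(\eps^3)$ for large $n$, because $\eps\le h^{1/2}$. Thus $\cA$ is admissible and Proposition \ref{limit} applies.

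For the last assertion, \eqref{horm} gives $\int_1^R\lambda^{1-d}n_\lambda(r)\,d\lambda\le CrR$ for $r\le1$. So the set of $\lambda$ such that $n_\lambda(4^{-m})>2^{-m}\lambda^{d-1}$ for some $m\ge m_0$ has upper density at most $C2^{-m_0}$. Off this set \eqref{nc} holds with $s=1$. Since $m_0$ is arbitrary, the conclusions hold in the sense of convergence in density. This is equivalent to convergence outside a set of density zero.
\end{proof}

The logarithm in this theorem cannot be improved.

\begin{proposition}\label{example}
Let $Q=\sqrt\Delta$ on the flat torus $\R^d/2\pi\mathbb Z^d$. Suppose that $s(\lambda)/\log\lambda\to\infty$ and $s(\lambda)=o(\lambda)$. Then there is a self-adjoint $A$ of order zero such that $E(a)=0$ and $S_\lambda(sA)/s^2\lambda^{d-1}$ is unbounded.
\end{proposition}

\begin{proof}
Let $e_n$, $n\in\mathbb Z^d$, be the normalized exponentials. Put $A_0e_n=(n_1/|n|)e_n$ and $A_0e_0=0$. The symbol of $A_0$ is invariant under the flow. For $m\ge1$ let
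\[
I_m=\{n:\ 8^m/2<|n|\le8^m,\ n_1\le-|n|/2\},\qquad\beta_m=e^{-s(8^m)/4}.
\]
We obtain $A$ by adding to $A_0$ the operator that interchanges $e_n$ and $e_{-2n}$ and multiplies them by $\beta_m$, for every $m$ and every $n\in I_m$, and that kills the other exponentials. This operator is smoothing, so $E(a)=0$.

Take $\lambda=8^m$. Only the planes spanned by $e_n$ and $e_{-2n}$ with $n\in I_m$ contribute to $S_\lambda(sA)$. On such a plane $A$ has the matrix
\[
\begin{pmatrix}-\alpha&\beta_m\\ \beta_m&\alpha\end{pmatrix},\qquad\tfrac12\le\alpha\le1 .
\]
With $\omega=(\alpha^2+\beta_m^2)^{1/2}$ one has
\[
(e^{sA}e_n,e_n)\ge\tfrac12(1-\alpha/\omega)e^{s\omega}\ge\tfrac18\beta_m^2e^{s/2}=\tfrac18,
\]
while $(sAe_n,e_n)\le-s/2$. Hence $S_\lambda(sA)\ge cs\lambda^d$ for large $m$.
\end{proof}

\section{Analytic manifolds}

In Proposition \ref{example} a very small nonlocal term is amplified by the exponential. We will now see that this does not happen for multiplication operators on an analytic manifold.

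\begin{theorem}\label{analytic}
Let $X$ be a closed connected real analytic Riemannian manifold and let $Q=\sqrt\Delta$. Suppose that $1\le s=o(\lambda)$, and that $s\to\infty$ or, more generally, that \eqref{nc} holds. Then for every real Lipschitz function $f$,
\begin{equation}\label{main}
\log\det P_\lambda e^{sf}P_\lambda=s\tr P_\lambda f+\bigl(E(f)+o(1)\bigr)s^2\lambda^{d-1}.
\end{equation}
If $f$ is a complex-valued real analytic function, then \eqref{conv} holds for $A=f$.
\end{theorem}

The range $s=o(\lambda)$ cannot be replaced by $s=O(\lambda)$. Indeed, $E(f)>0$ unless $f$ is constant, whereas for $s=t\lambda$ one has $S_\lambda(sf)\le Ns\osc f\le Ct^{-1}s^2\lambda^{d-1}$. So \eqref{main} fails when $t$ is a large constant.

For the proof we need an algebra in which commutators of every length can be estimated. The eigenfunctions of $\Delta$ are analytic, and finitely many real ones, $y_1,\dots,y_m$, embed $X$ in $\R^m$. The analytic vector fields $V_i=\nabla y_i$ span every tangent space. The resulting surjection $X\times\R^m\to TX$ has an analytic right inverse, so every analytic vector field is a combination of the $V_i$ with analytic coefficients. Put
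\[
D_0=I,\qquad D_i=-ihV_i\quad(1\le i\le m).
\]
In what follows, indices run from $0$ to $m$, and the letter $c$, with or without decorations, stands for a polynomial in $h$ whose coefficients are analytic functions. One has $D_i^*=D_i+hc_i$ and
\[
H:=I+h^2\Delta=\sum_{p,r}D_pc_{pr}D_r .
\]
Let $R=H^{-1}$ and $R_{ij}=D_iRD_j$. These are semiclassical pseudodifferential operators of order at most zero, bounded uniformly for $0<h\le1$. Let $\cA$ be the algebra generated by $h$, the analytic functions and the $R_{ij}$. It is closed under adjoints. It contains
\[
K=I-2R=k(hQ),\qquad k(r)=\frac{r^2-1}{r^2+1}.
\]

\begin{lemma}\label{words}
One has $[\cA,\cA]\subset h\cA$. If $B,G_1,\dots,G_n$ belong to a fixed bounded set in $\cA$, then
\[
\|\ad_{G_1}\cdots\ad_{G_n}B\|\le C^{n+1}n!\,h^n,
\]
where $C$ does not depend on $n$ or on $0<h\le1$.
\end{lemma}

\begin{proof}
We first compute the commutators of the generators. If $\varphi$ is an analytic function, then $[D_i,\varphi]=-ihV_i\varphi$ for $i\ge1$. From $[R,\varphi]=-R[H,\varphi]R$ we get
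\begin{multline}\label{Rphi}
[R_{ij},\varphi]=[D_i,\varphi]R_{0j}+R_{i0}[D_j,\varphi]\\
-\sum_{p,r}\bigl(R_{i0}[D_p,\varphi]c_{pr}R_{rj}+R_{ip}c_{pr}[D_r,\varphi]R_{0j}\bigr).
\end{multline}
Thus $[R_{ij},\varphi]$ is $h$ times a sum of products, each of which contains one first derivative $V_l\varphi$ and otherwise does not depend on $\varphi$.

Next, $[D_l,D_i]$ can be written both as $h\sum c_pD_p$ and as $h\sum D_pc'_p$. It follows that $[D_l,H]=h\sum D_pc'_{pr}D_r$, and then that $[D_l,R_{ij}]\in h\cA$. Finally, for $Y=R_{ij}$,
\begin{multline}\label{RR}
[Y,R_{ln}]=[Y,D_l]R_{0n}+R_{l0}[Y,D_n]\\
-\sum_{p,r}\bigl(R_{l0}[Y,D_p]c_{pr}R_{rn}+R_{lp}[Y,c_{pr}]R_{rn}+R_{lp}c_{pr}[Y,D_r]R_{0n}\bigr),
\end{multline}
which lies in $h\cA$. The first assertion follows by the Leibniz rule.

For the second, it is enough by multilinearity to let $B$ and the $G_i$ range over a finite set of products of generators. Fix expressions for the operators \eqref{RR} as $h$ times elements of $\cA$. Let $\mathcal C$ be a finite set of analytic functions containing those that occur in these expressions, in the $c_{pr}$, and in the given products. We call the $R_{ij}$ and the elements of $\mathcal C$ \emph{letters of order $0$}. We call the expressions $V_{l_1}\cdots V_{l_r}\varphi$, with $\varphi\in\mathcal C$, \emph{letters of order $r$}. By Cauchy's inequalities on $r$ nested complex neighborhoods of $X$, a letter of order $r$ has norm at most $C_0^{r+1}r!$. For a word $w$ whose letters have orders $r_1,\dots,r_p$, put
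\[
|w|=\sum_i(1+r_i),\qquad\pi(w)=\prod_ir_i!\,.
\]
Then $\|w\|\le C_0^{|w|}\pi(w)$.

By \eqref{Rphi} and \eqref{RR}, the commutator of a letter of order $0$ with a letter of order $r$ is $h$ times a combination, with bounded coefficients, of a bounded number of words. Each of these has a bounded number of letters, and all of them have order $0$ except at most one, of order $r+1$. So if $G$ is one of the given products, the Leibniz rule gives $[G,w]=h\sum\alpha_{w'}w'$ with
\[
|w'|\le|w|+C_2,\qquad\sum|\alpha_{w'}|\,\pi(w')\le C_2\sum_i(1+r_i)\,\pi(w)=C_2|w|\,\pi(w).
\]
Start from the word $B$ and apply this $n$ times. One obtains $h^n\sum\alpha_ww$, where $|w|\le C_3(n+1)$ and $\sum|\alpha_w|\pi(w)\le C_3^{n+1}n!$. This proves the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
First let $A=f$ be analytic, so that $A\in\cA$. We check that $\cA$ is admissible. The restrictions to $\Sigma$ of the symbols of $y_i$ and $2R_{i0}$ are $y_i$ and $\xi(V_i)$. These functions embed $\Sigma$ in $\R^{2m}$, so polynomials in them are dense in $C^\infty(\Sigma)$. This is (i). Property (ii) follows from Lemma \ref{words} and the symbol calculus. For (iii), write
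\[
e^{uG}e^{uF}Be^{-uF}e^{-uG}=\sum_{i,j\ge0}\frac{u^{i+j}}{i!\,j!}\ad_G^i\ad_F^jB .
\]
By Lemma \ref{words}, the terms with $i+j=n$ have total norm at most $C(2C\eps)^n$. Since $\eps\to0$, those with $n\ge3$ add up to $O(\eps^3)$. So Proposition \ref{limit} proves the theorem for analytic $f$.

Now let $f$ be real and Lipschitz. Expanding the Gram determinant gives
\begin{equation}\label{heine}
\det Pe^fP=\frac1{N!}\int_{X^N}e^{f(x_1)+\dots+f(x_N)}\bigl|\det\bigl(u_j(x_i)\bigr)\bigr|^2\,dx_1\cdots dx_N .
\end{equation}
By H\"older's inequality, $S_\lambda$ is a convex function of $f$. Choose real analytic functions $f_n$ with bounded Lipschitz constants that converge uniformly to $f$. Then $E(f_n)\to E(f)$, by dominated convergence in \eqref{defE}. For $0<\rho<1$, convexity gives
\begin{align*}
S_\lambda(sf)&\le(1-\rho)\,S_\lambda\Bigl(\frac{sf_n}{1-\rho}\Bigr)+\rho\,S_\lambda\Bigl(\frac{s(f-f_n)}\rho\Bigr),\\
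S_\lambda\bigl((1-\rho)sf_n\bigr)&\le(1-\rho)\,S_\lambda(sf)+\rho\,S_\lambda\Bigl(\frac{(1-\rho)s(f_n-f)}\rho\Bigr).
\end{align*}
By Theorem \ref{ineq}, the last term in each line is at most $C\rho^{-1}\|f-f_n\|_\infty s^2\lambda^{d-1}$. Divide by $s^2\lambda^{d-1}$. Letting first $\lambda\to\infty$, then $n\to\infty$ and then $\rho\to0$, we obtain \eqref{main}.
\end{proof}

We conclude with the probabilistic form of these results. Let $x_1,\dots,x_N$ be random points of $X$ with joint density $|\det(u_j(x_i))|^2/N!$. They are the positions of $N$ free fermions in their ground state, also known as the harmonic ensemble. For a nonconstant real Lipschitz function $f$, put $Y=\sum f(x_i)-\tr Pf$.

\begin{corollary}
For every smooth metric there is a constant $c>0$ such that, for all such $f$, all $\lambda\ge1$ and all $\tau>0$,
\[
\mathbb P(|Y|\ge\tau)\le2\exp\Bigl(-\frac{c\,\tau^2}{\lambda^{d-1}\osc f\,\Lip f}\Bigr).
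\]
If the metric is analytic, $\tau/\lambda^{d-1}\to\infty$ and $\tau/\lambda^d\to0$, then
\[
\log\mathbb P(Y\ge\tau)=-\bigl(1+o(1)\bigr)\frac{\tau^2}{4E(f)\lambda^{d-1}} .
\]
\end{corollary}

\begin{proof}
By \eqref{heine}, $\log\mathbb E\,e^{tY}=S_\lambda(tf)$. The first assertion follows from Theorem \ref{ineq} and Chebyshev's inequality. For the second, put $s=\tau/\lambda^{d-1}$. Theorem \ref{analytic} shows that $(s^2\lambda^{d-1})^{-1}\log\mathbb E\,e^{tsY}\to t^2E(f)$ for every real $t$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $Y/\tau$ satisfies a large deviation principle with speed $s^2\lambda^{d-1}$ and rate function $x^2/4E(f)$. Apply it to the half-line $x\ge1$.
\end{proof}

\end{document}
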